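\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newcommand{\lc}{\ell_{\rm crit}}
\newcommand{\hs}{\hat s}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}

\begin{document}
\title{Does Repeat Copy Number Matter for\\ Assembly from Noisy Reads?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Read errors increase the read length needed to assemble a genome. For an adversary who erases at most $D$ symbols per read and per base, Shomorony, Courtade and Tse bounded the increase by $D$ times the number of approximate copies of a repeat. We replace this number by a parameter that is never larger and that measures how widely the variants in a repeat are shared. If no variant is shared, the increase is at most $2D$, however many copies there are. For repeat families of $m$ copies it is at most $(\lfloor m/2\rfloor+1)D$. The constant $1/2$ is optimal, and a polynomial-time assembler attains this bound. For almost all genomes of length $G$, we show that the critical read length is $2D+O(\log G)$. Finally, an efficiently computable exact answer for all genomes is impossible unless $\mathrm P=\mathrm{NP}$: with reads of length $L$, it is NP-hard to tell a genome that $L^\epsilon$ erasures make ambiguous from one that tolerates $L/15$.
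\end{abstract}

\section{Introduction}

A sequencer reports many substrings of a genome, called reads, without their positions. Whether these determine the genome depends on its repeats. With one error-free read from every position, assembly is possible exactly when the read length exceeds a value $\lc$ set by the longest interleaved repeats \cite{Ukk,Pev}. The same value governs shotgun sequencing \cite{BBT}.

Errors allow a read from one copy of a repeat to pass for a read from a slightly different copy. How much additional read length does this cost? Must the cost grow with the number of copies?

Shomorony, Courtade and Tse \cite{SCT} studied the first question for an adversary who erases at most $D$ symbols in each read and erases each base at most $D$ times. They proved that a genome $s$ is determined by reads longer than
\[
\tilde\ell(s,D)=\min_{k\ge\lc(s)} k+D\cdot M_s(D,k+1),
\]
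where $M_s(D,K)$ is the largest number of length-$K$ substrings of $s$ in a Hamming ball of radius $D$. Each approximate copy is thus charged $D$ symbols.

Our main result replaces $M_s$ by a parameter $\omega_s\le M_s$. For a family of $m$ similar substrings, it is at most one more than the number of copies that share a variant, and so at most $\lfloor m/2\rfloor+1$. On some genomes this lowers the guarantee from order $D^2$ to order $D$. A polynomial-time algorithm attains the bound in terms of shared variants, whereas the proof in \cite{SCT} gives no efficient assembler.

We then ask how far one can go. The coefficient of $D\omega_s$ cannot be reduced, and the tempting bound $\lc+O(D)$ is false. For genomes with $\omega_s\le2$ and well-separated critical repeats, the threshold is exactly $\lc+2D$. Random genomes tolerate every erasure rate below $1/2$ once the reads are long enough, while $\tilde\ell$ never certifies a rate above $1/3$. For general genomes, the tolerable number of erasures is NP-hard to approximate within a factor $L^{1-\epsilon}$.

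The closest earlier work is \cite{SCT}, from which we take the model and the plan of first recovering a shorter noiseless spectrum. (We have not had access to its journal version \cite{SCT2}; our comparisons refer to \cite{SCT}.) Separating repeat copies by their variants is an established idea in assembly \cite{Tammi}, analyzed under random noise by Lam, Khalak and Tse \cite{LKT}. The sets of columns that we use for this purpose resemble teaching sets \cite{GK}. Random genomes have been treated with random noise \cite{MRTM}, and with adversarial edits when approximate reconstruction suffices \cite{GMR}. Assembly from a spectrum with missing or spurious words is known to be NP-hard \cite{BK}. Our hardness result concerns a different task, deciding whether a given genome can be made ambiguous.

\section{Problem Setting}

The genome is a circular sequence $s\in\Sigma^G$ with $|\Sigma|=4$. Sequences that differ by a rotation are identified.

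\subsection{The Read Model}

A \emph{window} of length $K$ is a substring $(s[u],\dots,s[u+K-1])$, and its coordinates are called \emph{columns}. Windows at different positions are counted separately, even if they spell the same word. The multiset of all $G$ of them is the \emph{$K$-spectrum}. The reads are the members of the $L$-spectrum. Distances between words are Hamming distances.

\subsection{The Erasure Model}

As in \cite{SCT}, an adversary erases symbols of the reads subject to two rules:
\begin{enumerate}[(a)]
\item no read has more than $D$ erasures;
\item no base is erased in more than $D$ of the reads that cover it.
\end{enumerate}
A sequence $\hs\in\Sigma^G$ is \emph{consistent} with the erased reads if they have a \emph{placement} on $\hs$. This is a bijection from reads to starting positions under which all unerased symbols match and (b) holds for the bases of $\hs$.

Call $s$ \emph{ambiguous at $(L,D)$} if the adversary can make the reads consistent with some $\hs\ne s$. Dropping the last symbol of every read shows that ambiguity at $(L,D)$ implies ambiguity at $(L-1,D)$. Let $\ell^*(s,D)$ be the largest $L$ at which $s$ is ambiguous, or $0$ if there is none. Assembly is then guaranteed if and only if $L>\ell^*(s,D)$.

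\begin{question}
What is $\ell^*(s,D)$?
\end{question}

\section{The Noiseless Case and the Earlier Bound}

Put $\lc(s)=\ell^*(s,0)$. The results of \cite{Ukk,Pev} express this number through interleaved repeats, but we need only two elementary facts. First, if $K>\lc(s)$, any Eulerian cycle in the de Bruijn graph of the $K$-spectrum spells $s$. Second, if the windows of length $\ell$ are pairwise distinct, then $\lc(s)\le\ell$.

From now on $D\ge1$. The known bounds are as follows.

\begin{theorem}[\cite{SCT}]\label{old}
$\lc(s)+D\le\ell^*(s,D)\le\tilde\ell(s,D)$.
\end{theorem}

Note that $\tilde\ell(s,D)\ge3D$ whenever $G\ge3$. Indeed, $M_s(D,k+1)$ equals $G$ for $k<D$, is at least $2$ for $k<2D$, and is always at least $1$.

\section{Main Results}

Fix a window length $K$. Join two windows of $s$ if their distance is at most $2D$, and call the connected components \emph{families}. To change the spectrum, the adversary must remove one word from a family and add another. We measure the read length at which each task becomes impossible.

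For $x\in\Sigma^K$ and a set $J$ of columns, let $n_d(x,J)$ be the number of windows of $s$ that are within distance $d$ of $x$ and agree with $x$ on $J$. Define
\[
c(J,n)=\begin{cases}n,&J=\emptyset,\\ |J|(n+1),&J\ne\emptyset,\end{cases}
\]
and $\mu_d(x)=\min_J c\bigl(J,n_d(x,J)\bigr)$. So $\mu_d(x)$ is small if a few letters of $x$ separate it from most nearby windows. Let
\[
\omega_s(D,K)=\max_{F,\,x,\,x'}\ \min\{\mu_{2D}(x),\mu_D(x')\},
\]
where $F$ is a family, $x$ is a window of $F$, and $x'\ne x$ is a word within distance $D$ of some window of $F$.

\begin{theorem}\label{main}
For every $s$ and $D$,
\[
\ell^*(s,D)\le\ell^\circ(s,D):=\min_{k\ge\lc(s)}k+D\cdot\omega_s(D,k+1).
\]
\end{theorem}

The parameter $\omega_s$ has simple upper bounds. The \emph{count} of a letter in a column of $F$ is the number of windows of $F$ that have it there. Let $\rho_1(F)$ be the maximum, over columns, of the second largest count. This is the largest number of copies that share a minority letter, or \emph{variant}. Let $\rho_2(F)$ be the least $r$ such that every window of $F$ has a letter of count at most $r$. Put
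\[
\rho_s(D,K)=\max_F\,\min\{\rho_1(F),\rho_2(F)\},
\]
which is computable in polynomial time. Let $m$ be the largest size of a family.

\begin{cor}\label{bounds}
For all $s$, $D$ and $K$:
\begin{enumerate}[(i)]
\item $\omega_s\le M_s$, and hence $\ell^\circ\le\tilde\ell$;
\item $\omega_s\le1+\rho_s\le1+\lfloor m/2\rfloor$;
\item $\omega_s\le2T$, if every window has a set of at most $T\ge1$ columns that distinguishes it from all other windows within distance $2D$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $J=\emptyset$ in $\mu_D(x')$. For (iii), take the distinguishing set in $\mu_{2D}(x)$. For (ii), all windows counted in $\mu_{2D}(x)$ or $\mu_D(x')$ belong to $F$. In a column where $x$ and $x'$ differ, one of them has a letter of count at most $\rho_1(F)\le|F|/2$. Also, $x$ has a letter of count at most $\rho_2(F)$. Take $J$ to be the column in question.
\end{proof}

Always $M_s\le m$, with equality when each family fits in a ball of radius $D$. In that case (ii) roughly halves the coefficient of $D$ in Theorem~\ref{old}, whatever the variants are. The bound (ii) can also be attained efficiently.

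\begin{theorem}\label{alg}
There is a polynomial-time algorithm that, given $D$, $k$ and the erased reads, outputs the $(k+1)$-spectrum of $s$ whenever $L>k+D(1+\rho_s(D,k+1))$. If also $k\ge\lc(s)$, it recovers $s$.
\end{theorem}

We turn to lower bounds. When the interleaved repeats are well separated, the erasure term in the lower bound of Theorem~\ref{old} can be doubled.

\begin{prop}\label{swap}
Let $s=XA_1YA_2XA_3YA_4$, where $|X|=|Y|=\ell\ge0$ and every $|A_i|\ge2D$. If $\hs=XA_3YA_2XA_1YA_4$ differs from $s$, then $\ell^*(s,D)\ge\ell+1+2D$.
\end{prop}

\begin{cor}\label{exact}
If the hypothesis of Proposition~\ref{swap} holds with $\ell=\lc(s)-1$, and $\omega_s(D,\lc(s)+1)\le2$, then
\[
\ell^*(s,D)=\lc(s)+2D.
\]
\end{cor}

By Corollary~\ref{bounds}, the condition on $\omega_s$ holds if no family has more than three members. It also holds for families of any size in which no variant is shared.

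The next result shows that the gain over Theorem~\ref{old} is unbounded and that the new coefficient is optimal.

\begin{theorem}\label{ex}
\begin{enumerate}[(i)]
\item For every sufficiently large $D$, there is a genome with $\ell^\circ\le14D+1$ and $\tilde\ell\ge6D(D-1)$.
\item For every $D\ge3$ and every sufficiently large $t$, there is a genome with $\lc\le8t$ whose families at window length $8t+1$ have at most $2t-1$ members, and for which
\[
Dt\le\ell^*\le\ell^\circ\le(D+8)t,\qquad \tilde\ell\ge(2t-1)D.
\]
\end{enumerate}
\end{theorem}

Let $C$ and $\gamma<1$ be constants. By taking $D$ large in (ii), we see that Theorem~\ref{main} fails if $k+D\omega_s$ is replaced by $Ck+\gamma D\omega_s$, or by $Ck+\gamma D(1+\lfloor m/2\rfloor)$. Likewise, no bound $\ell^*\le C(\lc+D)$ holds for all genomes. For typical genomes, a separate argument gives the threshold to within a logarithmic term.

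\begin{theorem}\label{rand}
There is a constant $C$ such that a uniformly random $s\in\Sigma^G$ satisfies, with probability tending to $1$ as $G\to\infty$,
\[
2D<\ell^*(s,D)<2D+C\ln G\quad\text{for all }1\le D\le G/8.
\]
\end{theorem}

For reads much longer than $\ln G$, the critical erasure rate $D/L$ is therefore $1/2$. Table~\ref{tab} collects these comparisons.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Genome & $\tilde\ell$ is at least & $\ell^*$ is at most & $\ell^*$ is at least\\
\midrule
Thm.~\ref{ex}(i) & $6D(D-1)$ & $14D+1$ & $\lc+D$\\
Thm.~\ref{ex}(ii) & $(2t-1)D$ & $(D+8)t$ & $Dt$\\
Random & $3D$ & $2D+C\ln G$ & $2D+1$\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{The earlier guarantee and the true threshold}
\label{tab}
\end{table}

Ideally one would answer Question~1 for every genome by an efficiently checkable condition, as in the noiseless case. Unless $\mathrm P=\mathrm{NP}$, this cannot be done even approximately.

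\begin{theorem}\label{hard}
Fix $0<\epsilon<1$. Given $s$ and $L\le G$, it is NP-hard to distinguish the case that $s$ is ambiguous at $(L,\lfloor L^\epsilon\rfloor)$ from the case that $s$ is not ambiguous at $(L,\lfloor L/15\rfloor)$.
\end{theorem}

A sequence $\hs$ with a placement certifies ambiguity, so deciding whether $L>\ell^*(s,D)$ is coNP-complete. Theorems~\ref{main}, \ref{alg} and \ref{rand} are proved in Section~\ref{sec:ec}, and the remaining results in Section~\ref{sec:amb}.

\section{Spectrum Error Correction}\label{sec:ec}

\subsection{Removing and Adding a Word}

Theorem~\ref{main} follows by applying the next statement to the minimizing $k$, since $k+1>\lc(s)$.

\begin{theorem}\label{ec}
If $L>k+D\cdot\omega_s(D,k+1)$, every consistent $\hs$ has the same $(k+1)$-spectrum as $s$.
\end{theorem}

Put $K=k+1$ and $W=L-k$, and fix a placement on $\hs$. Each erased read has $W$ substrings of length $K$, which we call \emph{fragments}. A fragment comes from a window of $s$, its \emph{source}, and is placed on a window of $\hs$, its \emph{target}. We use three facts, which are symmetric in $s$ and $\hs$.
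\begin{itemize}
\item Each source and each target has exactly $W$ fragments.
\item The source and target of a fragment agree in its unerased columns. By (a), their distance is at most $D$.
\item By (b), at most $D$ fragments of a given source, or of a given target, are erased in any one column.
\end{itemize}
A word is \emph{in excess} if it occurs more often in $\hs$ than in $s$, and \emph{in deficit} if it occurs less often.

\begin{lemma}\label{exc}
If $x$ is in excess and $n_D(x,J)\le n$, then $W\le D\,c(J,n)$. In particular, $W\le D\mu_D(x)$.
\end{lemma}

\begin{lemma}\label{def}
If $x$ is in deficit, then $W\le D\mu_{2D}(x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ec}]
If the spectra differ, some word $x$ is in deficit. All its occurrences in $s$ lie in one family $F$. Let $\hat F$ be the set of targets of fragments with source in $F$. Two sources that share a target are within distance $2D$. Hence every fragment with target in $\hat F$ has its source in $F$, and counting fragments gives $|\hat F|=|F|$.

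Since $x$ occurs more often in $F$ than in $\hat F$, some $x'\ne x$ occurs more often in $\hat F$ than in $F$. This word is within distance $D$ of a window of $F$, so it has no occurrence in $s$ outside $F$. Thus $x'$ is in excess. The two lemmas give
\[
W\le D\min\{\mu_{2D}(x),\mu_D(x')\}\le D\,\omega_s(D,K),
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exc}]
Let $x$ occur $a$ times in $s$, so that $a\le n$. Choose $a+1$ targets that spell $x$. Of their $(a+1)W$ fragments, at most $(a+1)|J|D$ have an erasure in $J$. Each of the others has one of the windows counted by $n_D(x,J)$ as its source.

The $a$ occurrences of $x$ supply at most $aW$ fragments. Any other source differs from $x$ in some column. It can supply only fragments erased in that column, hence at most $D$ of them. Therefore
\[
(a+1)W\le(a+1)|J|D+aW+(n-a)D.
\]
So $W\le D\bigl((a+1)|J|+n-a\bigr)\le D\,c(J,n)$.
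\end{proof}

\begin{proof}[Proof of Lemma~\ref{def}]
Fix $J$, put $n=n_{2D}(x,J)$, and suppose that $W>D\,c(J,n)$. Let $V$ be the set of targets that are within distance $D$ of $x$ and agree with it on $J$. Each has at least $W-|J|D$ fragments with no erasure in $J$. The sources of these fragments are among the $n$ windows counted by $n_{2D}(x,J)$.

If $|V|\ge n+1$, then $(n+1)(W-|J|D)\le nW$. This says $W\le(n+1)|J|D$, which contradicts our supposition whether or not $J$ is empty. So $|V|\le n$. Lemma~\ref{exc}, with $s$ and $\hs$ exchanged, now gives $W\le D\,c(J,n)$, again a contradiction.
\end{proof}

\subsection{An Efficient Assembler}

\begin{proof}[Proof of Theorem~\ref{alg}]
Let $r$ be the largest integer with $(r+1)D<W$, so that $r\ge\rho_s(D,K)$. Join two fragments if they agree wherever both are unerased. Fragments with the same source are joined, and joined fragments have sources within distance $2D$. Each component therefore consists of all the fragments of some subset $F'$ of a family. Its size reveals $|F'|$. Passing to a subset does not increase any count, so $\rho_1(F')\le r$ or $\rho_2(F')\le r$. We treat each component separately.

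Call a letter in a given column \emph{rare} if its count in $F'$ is at most $r$. A letter of count $b$ is visible in between $b(W-D)$ and $bW$ fragments. Since $(r+1)(W-D)>rW$, it is rare exactly when it is visible in at most $rW$ fragments.

Fix a rare letter. For a string $z$ with $|z|\le K$, let $\nu(z)$ be the number of fragments that show this letter and whose first $|z|$ symbols match $z$ up to erasures. Suppose that exactly $a$ of the windows with this letter begin with $z$. Each of these contributes between $W-D$ and $W$ to $\nu(z)$. Each of the at most $r-a$ others contributes at most $D$. Hence
\[
a(W-D)\le\nu(z)\le a(W-D)+rD<(a+1)(W-D),
\]
and $a=\lfloor\nu(z)/(W-D)\rfloor$. We can thus extend prefixes one symbol at a time, keeping the at most $r$ prefixes with $a>0$. Doing so for every rare letter finds all words of $F'$ that contain a rare letter, with their multiplicities.

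If any windows remain, then $\rho_2(F')>r$, and so $\rho_1(F')\le r$. Each column then has only one letter that is not rare, and all the remaining windows spell the word formed by these letters. This determines the $K$-spectrum. When $k\ge\lc(s)$, an Eulerian cycle gives $s$.
\end{proof}

\subsection{Random Genomes}

At rates near $1/2$ a short fragment may be entirely erased, so here we use the whole read.

\begin{proof}[Proof of Theorem~\ref{rand}]
Put $K=\lceil C\ln G\rceil$. For large $C$, the following hold with probability tending to $1$.
\begin{enumerate}[(P1)]
\item For $K/2\le\ell\le G/2$, any two windows of length $\ell$ agree in at most $0.26\ell$ columns.
\item For any $R\le1100$ distinct positions $u_i$ and any letters $\sigma_i$, there is $0\le j<K$ with $s[u_i+j]=\sigma_i$ for all $i$.
\end{enumerate}
For (P1), the compared pairs of positions form disjoint paths, because an arc of at most $G/2$ positions contains no complete orbit of a nonzero shift. The agreements are therefore independent events of probability $1/4$. Apply Hoeffding's inequality and a union bound over at most $G^3$ choices.

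For (P2), choose greedily at least $K/R^2$ values of $j$ for which the sets $\{u_1+j,\dots,u_R+j\}$ are disjoint. All of them fail with probability at most $\exp(-4^{-R}K/R^2)$. For each $R$ there are at most $(4G)^R$ choices of positions and letters.

Assume (P1) and (P2). For the lower bound, apply Proposition~\ref{swap} with $\ell=0$, $|A_1|=|A_3|=\lfloor G/4\rfloor$, and $A_2,A_4$ at least as long. By (P1), $A_2$ occurs only once in $s$ and $A_1\ne A_3$, so $\hs\ne s$.

For the upper bound let $L=K+2D$, so that $W=2D+1$. Fix a consistent $\hs$ and a target $v$. We first show that its fragments have at most $1100$ sources, by the argument of the Johnson bound. Divide the reads that cover $v$ into at most $100$ groups, so that the starting positions on $\hs$ within a group differ by less than $L/100$. The reads of a group cover a common stretch of $\hs$, of some length $\ell$ with $0.99L\le\ell\le L$. If their fragments at $v$ have $R$ sources, this stretch is aligned with $R$ different windows of $s$. As $D<L/2$, each of them agrees with it in at least $0.49\ell$ columns.

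Represent the four letters by unit vectors with pairwise inner products $-1/3$, and a word by the normalized concatenation. Words that agree in a fraction $\alpha$ of their columns then have inner product $(4\alpha-1)/3$. Our $R$ windows have inner product at least $0.32$ with the stretch and, by (P1), at most $0.014$ with one another. The Cauchy--Schwarz inequality for their sum gives $(0.32R)^2\le R+0.014R^2$. Hence $R\le11$, as required.

Next, some source supplies more than $D$ of the fragments of $v$. Otherwise, list the sources and split them into three classes: the longest initial segment that supplies at most $D$ fragments, the next source, and the rest. The first two classes together supply at least $D+1$ of the $2D+1$ fragments, so each class supplies at most $D$. By (P2), there is a column in which the three classes carry three different letters. The letter of $v$ matches at most one class. So at least $D+1$ of its fragments are erased in that column, contradicting (b).

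A source that supplies more than $D$ fragments to $v$ spells the same word as $v$, again by (b). Since $W=2D+1$, it can do so for only one target. The $K$-spectra of $s$ and $\hs$ are therefore equal. By (P1), $\lc(s)<K$, and so $\hs=s$.
\end{proof}

\section{Constructing Ambiguous Genomes}\label{sec:amb}

\subsection{Interleaved Repeats}

\begin{proof}[Proof of Proposition~\ref{swap}]
Let $L=\ell+2D+1$. Both sequences consist of the blocks $XA_1Y$, $YA_2X$, $XA_3Y$ and $YA_4X$, with consecutive blocks overlapping in $X$ or $Y$. A read that is not inside a block extends past one such overlap on both sides, by $2D+1$ symbols in total. Exactly one of the two extensions has length at most $D$. So in either sequence, every read protrudes by at most $D$ symbols from exactly one block.

Erase the protruding symbols, and place the read at the same offset from that block in $\hs$. This is a bijection, and (a) holds. In either sequence, an erased base is among the first or last $D$ symbols of some $A_i$. As $|A_i|\ge2D$, only the $D$ reads that protrude into that end of $A_i$ can erase it. Thus (b) holds too.
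\end{proof}

\subsection{Private and Shared Variants}

The remaining constructions use a common frame. Identify $\Sigma$ with $\{0,1\}^2$. For a large prime $P$, let $\beta[i]=1$ if $i$ is a quadratic nonresidue modulo $P$, and $\beta[i]=0$ otherwise. A \emph{copy} is a string of length $P$ whose first bits are $\beta[0],\dots,\beta[P-1]$. It is \emph{marked} where its second bit is $1$. Our genomes are circular concatenations of copies. The \emph{phase} of a position is its index modulo $P$, and the phase of a window is that of its first position.

Let $\chi$ be the Legendre symbol modulo $P$. A standard consequence of Weil's bound \cite{MS} is that
\[
\sum_{i\in I}\chi(i)\chi(i+d)=O(\sqrt P\log P),
\]
uniformly over $d\not\equiv0$ and intervals $I$ of at most $P$ integers. For large $P$ this gives:
\begin{enumerate}
\item[($*$)] Windows of length $K\ge P^{2/3}$ with different phases differ in at least $\min(K,P)/3$ first bits.
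\end{enumerate}
If also $\min(K,P)>6D$, each family therefore lies in one phase. To \emph{move} a read to another copy will mean to place it at the same phase of that copy, erasing exactly the symbols that disagree.

\begin{proof}[Proof of Theorem~\ref{ex}(i)]
Take a prime $6D<P\le12D$ and copies $0,\dots,P-1$, with copy $i$ marked only at phase $i$. Consecutive marks are $P+1$ apart, except for one adjacent pair. Every window of length $P+1$ thus contains a mark, which no other window of its phase shares. With ($*$), this gives $\lc\le P+1$ and $\rho_s(D,P+2)\le1$. Hence $\ell^\circ\le P+1+2D\le14D+1$.

If $k<(D-1)P$, a window of length $k+1$ has at most $D$ marks. The $P$ windows of one phase are then within distance $D$ of the unmarked word, so $M_s(D,k+1)\ge P$. It follows that $\tilde\ell\ge(D-1)P\ge6D(D-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}(ii)]
Let $L=Dt$, and take a prime $P$ between $4L$ and $8L$. The genome consists of an unmarked copy $X$ and \emph{helper} copies $Y_1,\dots,Y_{t-1},Z_1,\dots,Z_{t-1}$. Number the helpers from $1$ to $2t-2$. Helper $h$ has \emph{private} marks at all phases congruent to $h$ modulo $4t$. Let $p$ be the multiple of $4t$ in $[L,L+4t)$, and mark every $Z_i$ at phase $p$ as well.

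For large $t$ we have $8t\ge P^{2/3}$ and $8t>6D$. A window of length $8t$ contains $4t$ consecutive phases of one copy, so private marks distinguish it from the other windows of its phase. By ($*$), $\lc\le8t$, and families at length $8t+1$ have at most $2t-1$ members. Corollary~\ref{bounds}(ii) gives $\ell^\circ\le8t+Dt$.

If $k<4t(D-1)$, the $2t-1$ windows of length $k+1$ and phase $0$ have at most $D$ marks each. So $M_s(D,k+1)\ge2t-1$ for these $k$. Since $4t(D-1)\ge2tD$, we get $\tilde\ell\ge(2t-1)D$.

Now obtain $\hs$ by replacing $X$ with the copy $\hat X$ that is marked only at $p$. Divide the $L$ starting phases of reads that cover phase $p$ into $t$ groups of $D$. Such reads lie inside a single copy. For the phases of group $i<t$, move reads along
\begin{equation}\label{relay}
X\longrightarrow Y_i\longrightarrow Z_i\longrightarrow\hat X.
\end{equation}
That is, the reads of $X$ go to $Y_i$, those of $Y_i$ go to $Z_i$, and those of $Z_i$ go to $\hat X$. For group $t$, move the reads of $X$ directly to $\hat X$. Leave all other reads in place.

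No read has more than $2\lceil D/4\rceil+1\le D$ erasures. Only $D$ reads leave or enter each helper, so (b) holds there. In $X$ and in $\hat X$, the base at $p$ is erased only by group $t$. Any other erased base of these two copies lies at a private phase of one helper, and is erased only by the group that uses this helper. So $\hs$ is consistent. It has one more mark than $s$, and therefore $\ell^*\ge Dt$.
\end{proof}

\subsection{Hardness of the Exact Threshold}

We reduce from the following problem. Given a digraph $\Gamma$ on $1,\dots,N$ that contains the cycle $1\to2\to\dots\to N\to1$, decide whether it has a second Hamiltonian cycle.

This is NP-hard by a gadget in the style of \cite{PS}. Given a digraph $H$ with cyclically numbered vertices, replace vertex $i$ by a path $p_i\leftrightarrow q_i\leftrightarrow r_i$. Add the arcs $r_i\to p_{i+1}$, and an arc $p_i\to r_j$ for each arc $(i,j)$ of $H$. A Hamiltonian cycle crosses each path forwards or backwards, and the added arcs force the same direction everywhere. There is exactly one forward cycle, and the backward cycles are the Hamiltonian cycles of $H$.

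\begin{proof}[Proof of Theorem~\ref{hard}]
Let $E$ be the arc set of $\Gamma$, and read vertex names modulo $N$. Choose a large prime $P$, of size polynomial in $|E|$, such that $\lambda=\lfloor P/13\rfloor\ge(8|E|)^{1/\epsilon}$. Put
\[
L=7\lambda,\qquad D_0=4|E|\le L^\epsilon,\qquad t=\lceil3\lambda/D_0\rceil.
\]
A copy has \emph{label} $(i,j)$, where $1\le i,j\le N$, if it is marked at phases $4\lambda+i$ and $9\lambda-j$. The genome begins with \emph{main} copies $X_1,\dots,X_N$, where $X_i$ has label $(i,i+1)$. These are followed by $t$ helpers with label $(i,j)$ for each $(i,j)\in E$.

There are $N+|E|t\le\lambda$ copies, which we number from $0$. Copy $h$ has a \emph{head} mark at phase $h$ and a \emph{tail} mark at phase $12\lambda+h$. If it is a helper, it also has a \emph{middle} mark at phase $6\lambda+h$. These marks are private: no other copy is marked at their phases.

Cut each main copy at phase $7\lambda$, and let $S_i$ be the piece of $s$ between the cuts in $X_{i-1}$ and $X_i$. Joining $S_i$ to $S_j$ creates a copy with label $(i,j)$.

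\emph{Suppose that $\Gamma$ has a second Hamiltonian cycle}, with successor map $\pi$. Form $\hs$ by following each $S_i$ with $S_{\pi(i)}$, and call the resulting copy $\hat X_i$. The heads appear in a new cyclic order, so $\hs\ne s$.

Call a read \emph{bridging} if it contains the phases $4\lambda+N$ and $9\lambda-N$ of one main copy. Main copies are unmarked strictly between these phases. Hence every other read can be carried along with its piece without erasures. The bridging reads of $X_i$ have $2\lambda+2N\le3\lambda$ starting phases, and they lie within phases $[\lambda,12\lambda)$. If $\pi(i)=i+1$, they fit $\hat X_i$ exactly.

Otherwise, divide these starting phases into $t$ groups of size at most $D_0$. For group $g$, move reads as in (\ref{relay}): from $X_i$ to the $g$th helper of $(i,i+1)$, from there to the $g$th helper of $(i,\pi(i))$, and from there to $\hat X_i$. A moved read has at most $4$ erasures. Each helper is used by at most one group. A base of $X_i$ or $\hat X_i$ is erased only at the phase of a helper's middle mark, and only by that helper's group. So $s$ is ambiguous at $(L,D_0)$, and hence at $(L,\lfloor L^\epsilon\rfloor)$.

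\emph{Suppose that $\Gamma$ has no second Hamiltonian cycle.} Let $\hs$ be consistent for $D=\lfloor L/15\rfloor$. Take $k=6\lambda$, so that $W=\lambda>2D$ and $k>6D$. Each length-$(k+1)$ window $x$ of $\hs$ is within distance $D$ of some window of $s$. By ($*$), all such windows of $s$ have one phase, which we call the phase of $x$. Since $W>2D$, Lemma~\ref{exc} shows that $x$ is not in excess, and so occurs in $s$, in either of two cases:
\begin{enumerate}[(A)]
\item $x$ has a letter that at most one window of $s$ of its phase has in that column;
\item $x$ has two letters that no window of $s$ of its phase has together in those columns.
\end{enumerate}
In particular, case (B) cannot arise, and $x$ has no letter that is missing from all windows of its phase. The first bits of $x$ therefore follow $\beta$. By ($*$), consecutive windows of $\hs$ have consecutive phases. Thus $\hs$ is a concatenation of as many copies as $s$, marked only at phases that are marked in $s$.

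By (A), a window of $\hs$ with a private mark equals the corresponding window of $s$ and occurs at most once. Conversely, a window of $s$ with a private mark has $\mu_{2D}\le2$, so by Lemma~\ref{def} it occurs in $\hs$. Hence every private mark occurs exactly once in $\hs$, with the same $k$ symbols on each side as in $s$.

It follows that no copy in $\hs$ has two heads or two tails, so each has exactly one of each. Every tail is followed by the same head as in $s$. Every helper appears intact, since its head and tail are at distance $k$ from its middle mark.

Each of the other $N$ copies has the head of some $X_i$ and the tail of some $X_{j-1}$. It agrees with $X_i$ up to phase $6\lambda$, and with $X_{j-1}$ from phase $7\lambda$ on. It is unmarked in between, because all the middle marks are in the helpers. So it joins $S_i$ to $S_j$ and has label $(i,j)$. Its window of phase $4\lambda$ contains both marks of the label. As (B) cannot arise, $(i,j)\in E$.

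Thus $\hs$ lists the pieces along a Hamiltonian cycle of $\Gamma$. There is only one, and so $\hs=s$.
\end{proof}

\section{Concluding Remarks}

Under adversarial erasures, a large number of repeat copies is not in itself an obstacle to assembly. The cost is controlled by the variants that the copies share, and Theorem~\ref{ex} shows that shared variants can force the full cost that Theorem~\ref{main} allows, up to lower-order terms. By Theorem~\ref{hard}, any efficiently computable criterion must remain far from the truth on some genomes, unless $\mathrm P=\mathrm{NP}$.

Several questions remain. Theorem~\ref{rand} leaves an additive gap of order $\ln G$, with a large constant, and we do not know whether $\ell^*=\lc+2D$ holds for almost all genomes throughout that range. Our algorithm attains the bound in terms of $\rho_s$, but not the full bound $\ell^\circ$. We have treated only erasures in the dense-read model, and we have not evaluated $\rho_s$ on real genomes.

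\end{document}
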